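\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The generalized Yamabe problem on locally conformally flat manifolds without sharp constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Han and Zhu's theorem that a compact locally conformally flat manifold with positive scalar curvature carries a conformal metric of constant $\alpha$-curvature. One variational argument covers both $\alpha<n$ and $\alpha>n$. It uses neither the sharp Hardy-Littlewood-Sobolev inequality nor its reversed form, and no test function is constructed. Instead we show that a concentrating extremal could be improved by dilating it by the factor two.
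\end{abstract}

\maketitle

\section{Introduction}

Many curvature equations of conformal geometry can be written as integral equations by means of a Green's function. In that form they are governed by Hardy-Littlewood-Sobolev (HLS) inequalities; see Qing and Raske \cite{QR} and Hang and Yang \cite{HY}. Zhu \cite{Zhu} introduced a family of such equations, of arbitrary order, which contains the Yamabe equation.

Let $(M^n,g)$, $n\ne2$, be a compact connected Riemannian manifold without boundary and with positive scalar curvature, so that $n\ge3$. Let $d$ be its distance, and let $G$ be the Green's function of the conformal Laplacian, normalized by $G\sim d^{2-n}$ at the diagonal. The function $\rho=G^{1/(2-n)}$ is symmetric, continuous and comparable to $d$ on $M\times M$. For $\alpha>0$, $\alpha\ne n$, put
\[
s=\alpha-n,\qquad p=\frac{2n}{n+\alpha},\qquad q=\frac{2n}{n-\alpha},\qquad
If(x)=\int_M\rho(x,y)^sf(y)\,dV_y .
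\]
Note that $(p-1)(q-1)=1$. The $\alpha$-curvature of the metric $u^{4/(n-\alpha)}g$ is the function $Q$ for which $u=I(Qu^{q-1})$. The associated energy quotient is
\[
J(f)=\frac{E(f)}{N(f)^{2/p}},\qquad E(f)=\int_Mf\,If,\qquad N(f)=\int_Mf^p .
\]
Let $Y$ be the supremum of $J$ if $\alpha<n$, and its infimum if $\alpha>n$, over bounded $f\ge0$, $f\not\equiv0$. The following existence theorem is due to Han and Zhu \cite[Theorem 1.3]{HZ}.

\begin{thm}\label{main}
Let $(M^n,g)$ be as above and locally conformally flat, and let $\alpha>0$, $\alpha\ne n$. Then there is a smooth function $u>0$ such that $u^{4/(n-\alpha)}g$ has constant positive $\alpha$-curvature. If $(M^n,g)$ is not conformally equivalent to the standard sphere, $u$ can be chosen with $J(u^{q-1})=Y$.
\end{thm}

The proof in \cite{HZ} follows the scheme of Aubin and Schoen \cite{S84,LP}. It starts from the sharp Euclidean inequalities and their extremal functions, found by Lieb \cite{Lieb} for $\alpha<n$ and by Dou and Zhu \cite{DZ} for $\alpha>n$. Truncated extremals and the positive mass theorem show that $Y$ is strictly better than the Euclidean constant. Compactness is then derived from an almost sharp inequality on $M$ if $\alpha<n$, and from subcritical approximation and a blowup analysis if $\alpha>n$. Zhang and Han \cite{ZH} later obtained such an existence criterion for $\alpha<n$ by concentration compactness, again by comparison with the Euclidean constant.

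Here the Euclidean problem plays no role. Apart from basic properties of $G$ and textbook analysis, we quote two results: the positive mass theorem, which \cite{HZ} also uses, and the classical HLS inequality with an unspecified constant. For $\alpha>n$ we need the first only, since a few lines prove the reversed inequality \cite[Theorem 1.2]{HZ} in its whole range. We write $\|f\|_a=(\int_M f^a)^{1/a}$ for any $a\neq0$.

\begin{prop}\label{reversed}
Let $\alpha>n\ge1$, $\frac n\alpha<a<1$ and $\frac1b=\frac1a-\frac\alpha n$. On any compact Riemannian manifold $M^n$ there is $c>0$ such that, for all nonnegative $f\in L^a(M)$,
\[
\Big\|\int_Md(\cdot,y)^{\alpha-n}f(y)\,dV_y\Big\|_b\ge c\|f\|_a .
\]
\end{prop}

To prove Theorem \ref{main} we optimize under the constraint $0\le f\le j$. An optimizer $f_j$ exists by weak compactness, and it solves the equation as soon as it stays below the level $j$. So it suffices to bound $f_j$ independently of $j$. The next statement describes how such a bound could fail.

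\begin{prop}\label{conc}
Let $f_j\ge0$ be bounded functions, $u_j=If_j$ and $m_j=\int_Mf_j$. Suppose that $\|f_j\|_\infty\to\infty$ and that, for some constants $\lambda_j>0$,
\begin{equation}\label{hyp}
f_j\le(u_j/\lambda_j)^{q-1},\qquad N(f_j)\to1,\qquad E(f_j)\to Y,\qquad\lambda_j\to Y .
\end{equation}
Then, along a subsequence, $m_j^q\to0$, and there is $P\in M$ such that for every neighborhood $B$ of $P$
\[
u_j^q\le C_B\,m_j^q\quad\text{on }M\setminus B\text{ for large }j .
\]
\end{prop}

Define a length $\ell$ by $\ell^n=m_j^q$. By Proposition \ref{conc}, discarding the part of $f_j$ outside $B$ costs $O(\ell^n)$. Dilating the remaining part by the factor two respects the constraint. Because the mass is positive, it gains at least $c\ell^\gamma$ with $\gamma<n$. This contradicts the optimality of $f_j$.

Several of the tools are borrowed. The quotient $J$ comes from \cite{Zhu,HZ}. Approximation by a pointwise constraint was used by Auchmuty and Beals \cite{AB}. The dilation is a finite, variational counterpart of the Pohozaev argument in Schoen's compactness theory \cite{S91}. Section \ref{less} uses Hedberg's inequality \cite{He}, a weighted maximum as in \cite{S84b}, and Lions' exclusion of dichotomy \cite{Lions}. Section \ref{greater} uses a Carlson type inequality as Carrillo et al.\ \cite{CDDFH} do, with a minimum point of the potential in place of their rearrangement. Smoothness is obtained by Angenent's parameter trick \cite{An}.

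Sections \ref{less} and \ref{greater} show that $0<Y<\infty$ and prove Proposition \ref{conc}, for $\alpha<n$ and $\alpha>n$ respectively. Section \ref{yam} proves Theorem \ref{main} for both cases together. The letters $c$ and $C$ denote positive constants independent of $j$.

\section{Case of $\alpha<n$}\label{less}

In this section $s<0$, $1<p<2$, and $q>2$ is the conjugate exponent of $p$.

\subsection{HLS inequality and a local estimate}

The classical HLS inequality \cite[Theorem 4.3]{LL} states that $|x-y|^s$ is the kernel of a bounded bilinear form on $L^p(\mathbb R^n)$. Applying it in finitely many charts, and noting that $\rho^s$ is bounded away from the diagonal, we get
\begin{equation}\label{HLS}
\int_Mh\,If\le C\|h\|_p\|f\|_p\qquad(f,h\ge0).
\end{equation}
In particular $0<Y<\infty$.

For bounded $h\ge0$, $h\not\equiv0$, the function $Ih$ is continuous and positive. Splitting the integral at distance $r$ and using H\"older's inequality on the outer part gives $Ih\le C(r^\alpha\|h\|_\infty+r^{s/2}\|h\|_p)$. The choice $r^{n/p}=\|h\|_p/\|h\|_\infty$ yields
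\begin{equation}\label{hedberg}
Ih\le C\|h\|_\infty^{p-1}\|h\|_p^{2-p}.
\end{equation}

\begin{lem}\label{local}
Given $\Lambda>0$, there are $\epsilon,C>0$ with the following property. Let $f\ge0$ be bounded, $u=If$ and $f^{p-1}\le\Lambda u$. If $D\subset M$ is closed and nonempty and $\int_{M\setminus D}f^p\le\epsilon$, then
\[
\operatorname{dist}(\cdot,D)^{-s}\,u\le C\int_Mf\quad\text{on }M .
\]
\end{lem}

\begin{proof}
Assume the left side is not identically zero. Let $x$ be a maximum point of it, and let $2r=\operatorname{dist}(x,D)>0$. On $B_r(x)$ we have $u\le2^{-s}u(x)$, hence $f^{p-1}\le Cu(x)$. By \eqref{hedberg} with $h=f1_{B_r(x)}$,
\[
u(x)\le C\epsilon^{(2-p)/p}u(x)+Cr^s\int_Mf .
\]
For small $\epsilon$ the first term on the right is absorbed by the left side.
\end{proof}

\subsection{Concentration}

\begin{proof}[Proof of Proposition \ref{conc} for $\alpha<n$]
By \eqref{hyp}, $\lambda_jf_j^{p-1}\le u_j$, so Lemma \ref{local} applies with a fixed $\Lambda$. Also $m_j\le C$. Along a subsequence, $f_j^p\,dV$ converges weakly to a probability measure $\nu$.

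If $\nu$ had no atom, every point would be the center of a small ball with $\nu(\overline{B}_{2r})<\epsilon$. Lemma \ref{local} with $D=M\setminus B_{2r}$ would bound $u_j$ on $B_r$. By compactness of $M$, the $u_j$, and hence the $f_j$, would be uniformly bounded. Thus $\beta=\nu(\{P\})>0$ for some $P$.

Take balls $B_r\subset B_R$ centered at $P$, with $r<R$, and let $h=f_j1_{B_r}$. H\"older's inequality gives $\int_M h\le Cr^{n/q}$. We split $f_j$ over $B_r$, $B_R\setminus B_r$ and $M\setminus B_R$, and use the definition of $Y$ and \eqref{HLS}:
\[
\lambda_jN(h)\le\int_Mh\,If_j\le YN(h)^{2/p}+C\Big(\int_{B_R\setminus B_r}f_j^p\Big)^{1/p}+C(R-r)^sr^{n/q}.
\]
Let $j\to\infty$, then $r\to0$, then $R\to0$. Since $\nu(\overline B_R\setminus\{P\})\to0$, we obtain $Y\beta\le Y\beta^{2/p}$. As $p<2$, this forces $\beta=1$.

Hence $\int_{M\setminus B_r}f_j^p\to0$ for every $r>0$. It follows that $\limsup m_j\le Cr^{n/q}$, so $m_j\to0$. Finally, Lemma \ref{local} with $D=\overline B_r$, where $B_{2r}\subset B$, gives $u_j\le C_Bm_j$ outside $B$.
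\end{proof}

\section{Case of $\alpha>n$}\label{greater}

In this section $s>0$, $\frac n\alpha<p<1$ and $q<0$.

\subsection{Reversed HLS inequality}

The next lemma uses only that $\rho$ is continuous and comparable to $d$. So it also holds with $\rho=d$ on any compact manifold.

\begin{lem}\label{minpoint}
Let $f\ge0$, $0<m=\int_Mf<\infty$ and $u=If$. Let $x_0$ be a minimum point of $u$, and define $\delta>0$ by $u(x_0)=m\delta^s$. Then, for $\frac n\alpha<a<1$,
\begin{equation}\label{minest}
u\ge c\,m\big(\delta^s+d(\cdot,x_0)^s\big),\qquad\|f\|_a\le C\,m\,\delta^{\frac na-n}.
\end{equation}
\end{lem}

\begin{proof}
Integrate $d(x,x_0)^s\le2^s(d(x,y)^s+d(x_0,y)^s)$ against $f(y)$. This gives $m\,d(x,x_0)^s\le C(u(x)+u(x_0))$, and the first estimate follows from $m\delta^s=u(x_0)\le u(x)$. The weight $W=\delta^s+d(\cdot,x_0)^s$ satisfies
\begin{equation}\label{weight}
\int_MfW\le Cm\delta^s,\qquad\int_MW^{-\theta}\le C\delta^{n-\theta s}\quad\text{if }\theta s>n .
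\end{equation}
We may take $\theta=a/(1-a)$, because $a>n/\alpha$. The second estimate then follows from H\"older's inequality $\|f\|_a\le(\int fW)(\int W^{-\theta})^{1/\theta}$.
\end{proof}

Since $\frac np-n=\frac s2$, the choice $a=p$ gives
\begin{equation}\label{rHLS}
N(f)^{2/p}\le C\,m\min_Mu\le C\,E(f).
\end{equation}
In particular $0<Y<\infty$.

\begin{proof}[Proof of Proposition \ref{reversed}]
Take $\rho=d$ and $f\not\equiv0$. If $\int f=\infty$, the triangle inequality shows that $u$ is finite at one point at most, and there is nothing to prove. Otherwise, $a<1$ gives $-bs>n$. So \eqref{minest} and \eqref{weight} with $\theta=-b$ yield
\[
\|u\|_b\ge c\,m\,\delta^{s+\frac nb}=c\,m\,\delta^{\frac na-n}\ge c\|f\|_a .\qedhere
\]
\end{proof}

\subsection{Concentration}

\begin{proof}[Proof of Proposition \ref{conc} for $\alpha>n$]
Since $q-1<0$ and $\|f_j\|_\infty\to\infty$, \eqref{hyp} gives $\min u_j\to0$. By \eqref{rHLS}, $m_j\to\infty$. Along a subsequence, minimum points of $u_j$ converge to a point $P$. By \eqref{minest}, $u_j\ge c_Bm_j$ outside $B$ for large $j$. As $q<0$, these are the assertions.
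\end{proof}

\section{The generalized Yamabe problem}\label{yam}

From now on $M$ is locally conformally flat, $\alpha\ne n$ is any positive number, and $\sigma=\pm1$ is the sign of $s$.

\subsection{Positive mass and dilations}

Under a conformal change $\hat g=e^{2w}g$ one has $\hat\rho(x,y)=e^{(w(x)+w(y))/2}\rho(x,y)$. Therefore the substitution $\hat f=e^{-nw/p}f$ preserves $E$, $N$ and the equation $If=\lambda f^{p-1}$. On the standard sphere, constants solve this equation by symmetry, and $u=If$ proves Theorem \ref{main} for its conformal class. We assume henceforth that $M$ is not conformally equivalent to the standard sphere.

Given $P\in M$, choose $\hat g$ to be Euclidean in a chart centered at $P$. In this chart
\begin{equation}\label{green}
\hat G(x,y)=|x-y|^{2-n}+H(x,y),
\end{equation}
where $H$ is harmonic in each variable, hence smooth. The positive mass theorem of Schoen and Yau \cite{SY79,SY88} (see also \cite{S84,LP}) states that, for a compact locally conformally flat manifold with positive scalar curvature which is not conformally equivalent to the standard sphere,
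\begin{equation}\label{pmt}
H(0,0)>0 .
\end{equation}

\begin{lem}\label{dilate}
For every $P\in M$ there are a neighborhood $B$ of $P$ and $c>0$ with the following property. For each bounded $h\ge0$ vanishing outside $B$ there is $\tilde h\ge0$ such that $\|\tilde h\|_\infty\le\|h\|_\infty$, $N(\tilde h)=N(h)$ and
\[
\sigma\big(E(h)-E(\tilde h)\big)\ge c\iint_{M\times M}h(x)h(y)\rho(x,y)^{s+n-2}\,dV_x\,dV_y .
\]
\end{lem}

\begin{proof}
In the chart above, let $B$ be a small ball about $0$. Set $\tilde h=0$ outside $2B$, and
\[
\tilde h(2x)=\big(2e^{w(x)-w(2x)}\big)^{-n/p}h(x),\qquad x\in B .
\]
The factor in front of $h$ is at most $1$ if $B$ is small. In the metric $\hat g$, the function $\tilde h$ corresponds to $2^{-n/p}\hat h(x/2)$. Hence $N(\tilde h)=N(h)$ and
\[
E(h)-E(\tilde h)=\iint_{B\times B}\hat h(x)\hat h(y)\big[\hat\rho(x,y)^s-2^{-s}\hat\rho(2x,2y)^s\big]\,dx\,dy .
\]
With $r=|x-y|$ and $t=1,2$, formula \eqref{green} gives
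\begin{equation}\label{kernel}
t^{-s}\hat\rho(tx,ty)^s=r^s\big(1+t^{n-2}r^{n-2}H(tx,ty)\big)^{-\frac s{n-2}}.
\end{equation}
So, as $x,y\to0$, the square bracket equals
\[
\frac s{n-2}\big((2^{n-2}-1)H(0,0)+o(1)\big)\,r^{s+n-2}.
\]
The lemma follows from \eqref{pmt}.
\end{proof}

\subsection{The constrained problem}

To avoid a separate normalization, we minimize
\[
\Phi(f)=\frac\sigma2\log E(f)+\frac1pN(f)^{-\sigma}
=\frac\sigma2\log J(f)+\frac1p(t-\log t),\qquad t=N(f)^{-\sigma},
\]
over bounded $f\ge0$, $f\not\equiv0$. We have $\sigma\log J\ge\sigma\log Y$, and $t-\log t\ge1$ with equality only at $t=1$. Since $J$ is homogeneous of degree zero, $\inf\Phi=\frac\sigma2\log Y+\frac1p$. Moreover, $E$ and $N$ stay in compact subsets of $(0,\infty)$ on sublevel sets of $\Phi$, and $N\to1$, $E\to Y$ along any sequence with $\Phi\to\inf\Phi$.

\begin{lem}\label{capped}
For each integer $j\ge1$, $\Phi$ has a minimizer $f_j$ among the functions $0\le f\le j$, $f\not\equiv0$. With $u_j=If_j$ and $\lambda_j=E(f_j)N(f_j)^{-\sigma-1}$,
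\begin{equation}\label{EL}
f_j=\min\big\{j,\ (u_j/\lambda_j)^{q-1}\big\}\quad\text{a.e.}
\end{equation}
Furthermore $\Phi(f_j)\to\inf\Phi$, and \eqref{hyp} holds.
\end{lem}

\begin{proof}
A minimizing sequence has a weak-$*$ limit $f$ in $L^\infty$, along a subsequence. The potentials converge pointwise and boundedly, so $E$ converges, and $f\not\equiv0$. The functional $N$ is convex if $\sigma=-1$ and concave if $\sigma=1$, so $N^{-\sigma}$ is weakly lower semicontinuous. Thus $f$ is a minimizer.

Suppose $\{f=0\}$ has positive measure. Adding a small constant $\tau>0$ on this set raises $E$ by an amount comparable to $\tau$, and $N$ by a multiple of $\tau^p$. This lowers $\Phi$, both when $\sigma=-1$, $p>1$, and when $\sigma=1$, $p<1$. Hence $f>0$ a.e. Variations supported in the sets $\{f>\epsilon\}$ now give $\sigma(u_j-\lambda_jf^{p-1})\le0$ a.e., with equality where $f<j$. As $p-1$ has the sign of $-\sigma$, this is \eqref{EL}.

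Every bounded $f\geq0$, $f\not\equiv0$, is admissible for large $j$. So $\Phi(f_j)\to\inf\Phi$, and \eqref{hyp} follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\

\smallskip
\noindent{\bf Step 1. The functions $f_j$ are uniformly bounded.}
Suppose not, and pass to a subsequence as in Proposition \ref{conc}. Let $B$ be the neighborhood of its point $P$ given by Lemma \ref{dilate}. We drop the index $j$ and define $\ell$ by $\ell^n=m^q$. Then $\ell\to0$ and $m^2=\ell^{-s}$.

Since $f\le Cu^{q-1}$, Proposition \ref{conc} gives, on $M\setminus B$,
\[
f^p+fu\le Cu^q\le C\ell^n,\qquad\text{and so}\qquad f\le C\ell^{n/p}=Cm\ell^\alpha .
\]
Hence $h=f1_B$ satisfies $\int_Mh=(1+o(1))m$ and
\[
0\le N(f)-N(h)\le C\ell^n,\qquad 0\le E(f)-E(h)\le2\int_{M\setminus B}fu\le C\ell^n .
\]
In particular $E(h)\to Y$ and
\begin{equation}\label{loss}
\Phi(h)\le\Phi(f)+C\ell^n .
\end{equation}

Fix $\gamma$ with $\max\{n-2,n-\alpha\}<\gamma<n$, so that $s+\gamma>\max\{s,0\}$. Let $\mu$ be the probability measure on $M\times M$ proportional to $h(x)h(y)\,dV_x\,dV_y$. Power means increase with the exponent, so
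\[
\Big(\int\rho^{s+\gamma}d\mu\Big)^{\frac1{s+\gamma}}\ge\Big(\int\rho^sd\mu\Big)^{\frac1s}
=\Big(\frac{E(h)}{(\int_Mh)^2}\Big)^{\frac1s}\ge c\,\ell .
\]
Since $\rho$ is bounded and $\gamma>n-2$, it follows that
\[
\iint h(x)h(y)\rho^{s+n-2}\ge c\iint h(x)h(y)\rho^{s+\gamma}\ge c\,m^2\ell^{s+\gamma}=c\,\ell^\gamma .
\]
The function $\tilde h$ of Lemma \ref{dilate} therefore satisfies $0\le\tilde h\le j$ and, by \eqref{loss},
\[
\Phi(\tilde h)\le\Phi(h)-c\ell^\gamma\le\Phi(f)+C\ell^n-c\ell^\gamma<\Phi(f)
\]
for large $j$. This contradicts the minimality of $f$.

\smallskip
\noindent{\bf Step 2. Existence.}
Fix $j>\sup_k\|f_k\|_\infty$. Every $f_k$ competes with $f_j$, so $\Phi(f_j)=\inf\Phi$ and $J(f_j)=Y$. By \eqref{EL}, $f_j=(u_j/\lambda_j)^{q-1}$. Thus the positive continuous function $u=u_j$ satisfies
\[
u=I(Qu^{q-1}),\qquad Q=\lambda_j^{1-q},\qquad J(u^{q-1})=Y .
\]

\smallskip
\noindent{\bf Step 3. Smoothness.}
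Put $F(z)=Qz^{q-1}$. Using a smooth cutoff near the diagonal, write $I=I'+I''$, where $I''$ has a smooth kernel and $\|I'\|_{C(M)\to C(M)}\|F'(u)\|_\infty<1$. Then $v=I''F(u)$ is smooth.

Fix $P\in M$ and a chart centered at $P$. Let $\phi_\tau$, for small $\tau\in\mathbb R^n$, be a smooth family of diffeomorphisms of $M$ with $\phi_0=\mathrm{id}$ and $\phi_\tau(P)=\tau$. The function $u_\tau=u\circ\phi_\tau$ solves
\begin{equation}\label{param}
u_\tau-I'_\tau F(u_\tau)=v\circ\phi_\tau ,
\end{equation}
where $I'_\tau$ has kernel $K'(\phi_\tau x,\phi_\tau y)\operatorname{Jac}\phi_\tau(y)$ and $K'$ is the kernel of $I'$. In any conformal chart, $\phi_\tau x-\phi_\tau y$ is a smooth invertible matrix times $x-y$, so all $\tau$-derivatives of $|\phi_\tau x-\phi_\tau y|$ are $O(|x-y|)$. By \eqref{kernel} with $t=1$, all $\tau$-derivatives of the kernel of $I'_\tau$ are then $O(d(x,y)^s)$. Since $s>-n$, the operator $I'_\tau$ on $C(M)$ depends smoothly on $\tau$.

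The linearization of \eqref{param} at $\tau=0$ is $\mathrm{Id}-I'F'(u)$, which is invertible on $C(M)$. By the implicit function theorem, the continuous family of solutions $\tau\mapsto u_\tau\in C(M)$ is smooth near $0$. Evaluation at $P$ shows that $u$ is smooth near $P$. \qed

\begin{rem}
The strict inequality between $Y$ and the Euclidean constant, which is the central intermediate step of \cite{HZ}, is neither used nor proved here. Local conformal flatness enters only through \eqref{green} and \eqref{pmt}. For $\alpha=2$ the argument derives Schoen's solution \cite{S84} of the locally conformally flat Yamabe problem from the positive mass theorem, without the best Sobolev constant.
\end{rem}

\end{document}
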